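\documentclass[12pt]{article}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\defin}{\medskip\noindent{\bf Definition. }}
\newcommand{\remark}{\medskip\noindent{\bf Remark. }}
\newcommand{\example}{\medskip\noindent{\bf Example. }}

\begin{document}

\title{Small desingularizations in double Grassmannians\\ and Dynkin diagrams}
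\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\subset\Gr(k,V)\times\Gr(l,V)$ be a Schubert variety defined by Schubert
conditions on the four subspaces $U\cap W$, $U$, $W$, $U+W$, imposed on
successive parts of a flag. We attach a quiver to $X$ and construct a
desingularization of $X$ whose fibers have the least possible dimension over
every point. This decides whether $X$ has a small desingularization. All
varieties with a given quiver have one exactly when the quiver is Dynkin, and
they all have a semismall one exactly when it is Dynkin or Euclidean.
Zelevinsky's theorem on Grassmannians is the case of a linearly oriented chain.
In the Dynkin case we obtain a closed formula for local intersection
cohomology. The same results hold for the rank varieties of an arbitrary
acyclic quiver. In the wild case the answer can depend on an irrational
inequality, and for general quivers it is coNP-hard to decide.
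\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space with a complete flag $V_\bullet$, and let
$B\subset\GL(V)$ be the stabilizer of this flag. The group $B$ has finitely many
orbits in $\Gr(k,V)\times\Gr(l,V)$, and their closures are called Schubert
varieties. Smirnov \cite{Sm} constructed desingularizations of
Bott--Samelson type for them. They are normal and have rational singularities
\cite{BZ,AP}.

Here we look for the best desingularizations. A desingularization is
\emph{small} if, for every $d>0$, the points whose fiber has dimension at least
$d$ form a set of codimension greater than $2d$. It is \emph{semismall} if this
codimension is at least $2d$. The fibers of a small desingularization compute
local intersection cohomology. Zelevinsky \cite{Ze} proved that every Schubert
variety in a Grassmannian has one, and so explained the formula of Lascoux and
Sch\"utzenberger \cite{LS} for Kazhdan--Lusztig polynomials. The question has
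since been studied for isotropic and minuscule Grassmannians \cite{SV,Pe}, for
Bott--Samelson varieties \cite{BW}, and for some families of
$\GL_p\times\GL_q$-orbit closures \cite{BE,GJL}.

We show that Zelevinsky's theorem is the first case of an $ADE$ statement. The
general setting is that of \emph{rank varieties}: these consist of the morphisms
of bounded rank from a projective to an injective representation of an acyclic
quiver $Q$. We give a necessary and sufficient numerical condition for a rank
variety to have a small desingularization. It holds for all rank varieties of
$Q$ exactly when $Q$ is Dynkin (Theorem~\ref{rankthm}).

Rank varieties are local models for the Schubert varieties in double
Grassmannians that we call \emph{layered}. The quivers that appear include all
stars with three arms, so all types $A$, $D$, $E$ occur, together with Euclidean
and wild types. Theorem~\ref{main} decides which layered Schubert varieties have
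a small desingularization and computes the local intersection cohomology of
those that do. In one family, given by three conditions that depend linearly on
two integers $\rho$ and $\sigma$, a small desingularization exists if and only
if $\rho<(1+\sqrt2)\sigma$. So no criterion made of finitely many rational
linear inequalities and congruences can work in double Grassmannians. We do not
treat Schubert varieties that are not layered.

Rank varieties are the graded quiver varieties used by Nakajima \cite{Na} and by
Kimura and Qin \cite{KQ}, who resolve them with a stability condition of
constant sign. We take the stability condition given by the canonical class
instead. The relation between small desingularizations and minimal models was
found by Totaro \cite{To} and applied to Schubert varieties by Perrin
\cite{Pe}. Reineke \cite{Re2} obtained small desingularizations of quiver moduli
by deforming the stability condition. He needs a symmetric Euler form, which in
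our setting forces $Q$ to have no arrows. The counting method in
Sec.~\ref{betti} is that of \cite{Re1,ER}.

\section{Description of the varieties}

\subsection{Notation}

All varieties are complex. A desingularization is a proper birational morphism
from a smooth variety; it need not be projective.

Let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$. For a
representation $M$ we write $\dim M\in\NN^{Q_0}$ for its dimension vector.
Vectors are compared coordinatewise, $x\cdot y$ is the usual dot product, and
$e_v$ are the basis vectors. The Euler and Tits forms are
$$
\langle x,y\rangle=\sum_v x_vy_v-\sum_{v\to v'}x_vy_{v'},\qquad
q(x)=\langle x,x\rangle .
$$
Recall that $\langle\dim M,\dim N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. The form
$q$ is positive definite if and only if all components of $Q$ are Dynkin. It is
positive semidefinite if and only if they are all Dynkin or Euclidean.

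The indecomposable projective and injective representations are denoted by $P_v$
and $I_v$. A representation is projective if and only if, at each vertex, the
map from the direct sum over the incoming arrows is injective. There is a dual
criterion for injectivity. Subrepresentations of projectives are projective, and
quotients of injectives are injective.

\subsection{Rank varieties}

Fix $a,b\in\NN^{Q_0}$, and let $P=\bigoplus P_v^{a_v}$ and
$I=\bigoplus I_v^{b_v}$. The rank of $\varphi\in\Hom(P,I)$ is the vector
$\rk\varphi=\dim\im\varphi$. For $r\in\NN^{Q_0}$ put
$$
a^r_v=a_v-\langle r,e_v\rangle,\qquad b^r_v=b_v-\langle e_v,r\rangle .
$$
If $\rk\varphi=r$, then $\ker\varphi$ is projective and $\coker\varphi$ is
injective. Comparing dimension vectors, we see that they contain $P_v$ and $I_v$
with multiplicities $a^r_v$ and $b^r_v$, respectively.

\defin A vector $r\in\NN^{Q_0}$ is \emph{admissible} if $a^r\ge0$ and
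$b^r\ge0$. For such $r$, the \emph{rank variety} is
$D_r=\{\varphi\in\Hom(P,I)\mid\rk\varphi\le r\}$. Its subset where
$\rk\varphi=r$ is denoted by $D_r^\circ$.

\medskip
Let $R_r$ be the space of triples $(M,f,g)$, where $M$ is a representation on
the spaces $\CC^{r_v}$ and $f\colon P\to M$, $g\colon M\to I$ are morphisms. It
is a vector space,
$$
R_r=\bigoplus_{v\to v'}\Hom(\CC^{r_v},\CC^{r_{v'}})\oplus
\bigoplus_v\Hom(\CC^{a_v},\CC^{r_v})\oplus\bigoplus_v\Hom(\CC^{r_v},\CC^{b_v}),
$$
with an action of $G_r=\prod\GL(r_v)$. Add to $Q$ a vertex $\infty$, with $a_v$
arrows $\infty\to v$ and $b_v$ arrows $v\to\infty$. Then $R_r$ is the space of
representations of the new quiver $\hat Q$ that have dimension $r$ on $Q$ and
dimension $1$ at $\infty$.

\begin{prop}\label{rank}
Let $r$ be admissible. A general representation of dimension $r$ is a quotient
of $P$ and embeds in $I$. The map $(M,f,g)\mapsto gf$ identifies $R_r/\!/G_r$
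with $D_r$. In particular, $D_r$ is irreducible and normal. It is the union of
the nonempty sets $D_s^\circ$ for admissible $s\le r$, and
$$
\dim D_r=\dim D_r^\circ=(a+b)\cdot r-q(r).
$$
\end{prop}

\begin{proof}
The top of a general $M$ has dimension $\max(0,\langle r,e_v\rangle)\le a_v$ at
$v$, so $M$ is a quotient of $P$. Dually, it embeds in $I$. Hence the triples
with $f$ surjective and $g$ injective form a nonempty open subset of $R_r$. The
group $G_r$ acts freely on it, and the orbits correspond to the points of
$D_r^\circ$. This gives the dimension.

Every $\varphi\in D_r$ factors through a representation $\im\varphi\oplus N$ of
dimension $r$, so $R_r$ maps onto $D_r$. By \cite{LP}, the invariants on $R_r$
are generated by traces along oriented cycles of $\hat Q$. These are products of
matrix entries of $gf$, so $R_r/\!/G_r=D_r$.
\end{proof}

\subsection{Layered Schubert varieties}

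Take four linearly oriented chains $Q_\cap$, $Q_U$, $Q_W$, $Q_+$ with
$n_1,n_2,n_3,n_4\ge0$ vertices. Let $v_-$ be the last vertex of $Q_\cap$ and
$v_+$ the first vertex of $Q_+$. Add arrows joining $v_-$, $Q_U$, $v_+$ into a
directed path, omitting the terms that do not exist. Then do the same for $v_-$,
$Q_W$, $v_+$, using new arrows. Call the result $Q(n_1,n_2,n_3,n_4)$:
$$
\begin{array}{ccccc}
&\nearrow&Q_U&\searrow&\\
Q_\cap&&&&Q_+\,.\\
&\searrow&Q_W&\nearrow&
\end{array}
$$
For instance, $Q(1,0,0,1)$ is the Kronecker quiver.

Choose integers $0\le d_v\le\dim V$ that do not decrease along arrows. To a point
$z=(U,W)$ of the double Grassmannian and a vertex $v$ we attach a linear map:
$$
\begin{array}{ll}
U\oplus W\to (V\oplus V)/\{(u,-u)\mid u\in V_{d_v}\}&\text{for }v\in Q_\cap,\\[2pt]
U\to V/V_{d_v}&\text{for }v\in Q_U,\\[2pt]
W\to V/V_{d_v}&\text{for }v\in Q_W,\\[2pt]
U\oplus W\to V/V_{d_v},\quad (u,w)\mapsto u+w,&\text{for }v\in Q_+.
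\end{array}
$$
Each arrow gives a morphism between these two-term complexes. Along a chain it
is the obvious one. From $Q_\cap$ to $Q_U$ and $Q_W$ we use the two projections.
From $Q_U$ and $Q_W$ to $Q_+$ we use the two inclusions into $U\oplus W$ and the
identity of $V$. An arrow $v_-\to v_+$ gets the corresponding composition. So
the kernels and the cokernels form representations $K(z)$ and $C(z)$ of the
quiver.

\defin A \emph{layered Schubert variety} of type $(n_1,n_2,n_3,n_4)$ is a set
$$
X=\{z\in\Gr(k,V)\times\Gr(l,V)\mid \dim K(z)\ge c\},
$$
where $c=\dim K(z_0)$ for some point $z_0$.

\medskip
In other words, $X$ is given by lower bounds on the dimensions of
$U\cap W\cap V_{d_v}$, $U\cap V_{d_v}$ and $W\cap V_{d_v}$, and by upper bounds on
the dimensions of $U+W+V_{d_v}$. Corollary~\ref{irr} will show that $X$ is indeed
a Schubert variety.

\example For $n_1=n_4=0$ we get all products of two Grassmannian Schubert
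varieties, and the quiver is a union of two chains. If exactly one of $n_1,n_4$
is nonzero, the quiver is a star with three arms. It is Dynkin or Euclidean when
$$
\frac1{n_1+n_4}+\frac1{n_2+1}+\frac1{n_3+1}
$$
is greater than $1$ or equal to $1$, respectively. If $n_1=n_4=1$, the quiver is
Euclidean of type $\tilde A$. All other cases are wild.

\subsection{Local structure}

\begin{prop}\label{local}
For every $z$, the representation $K(z)$ is projective and $C(z)$ is injective.
There are a Zariski neighborhood $\Omega$ of $z$ and a smooth morphism
$\psi\colon\Omega\to\Hom(K(z),C(z))$ such that $\psi(z)=0$ and
$\dim\ker\psi(z')=\dim K(z')$ for all $z'\in\Omega$.
\end{prop}

\begin{proof}
Write $K=K(z)$ and $C=C(z)$. All arrows are injective on $K$, and the arrows into
$v_+$ have their images in $U\oplus0$ and $0\oplus W$. So $K$ is projective. All
arrows are surjective on $C$. The arrows out of $v_-$ are jointly surjective,
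because they are induced by the two projections of $V\oplus V$. So $C$ is
injective.

Near $z$, the map of vector bundles attached to $v$ is the direct sum of an
isomorphism and a map $\psi_v$ vanishing at $z$. Compose the morphism attached to
an arrow $v\to v'$ with the inclusion of the summand $\psi_v$ and the projection
to the summand $\psi_{v'}$. Since there are no relations to check, the $\psi_v$
become a morphism between two families of representations, equal to $K$ and $C$
at $z$. Extending generators of $K$, and dually for $C$, we trivialize both
families near $z$. This defines $\psi$.

It remains to show that $d\psi$ is surjective at $z$. A linear map
$\gamma\colon U\oplus W\to V$ determines a tangent vector at $z$. Its image in
$\Hom(K,C)$ is given on the four chains by
$$
(u,-u)\mapsto(\gamma(u,0),\gamma(0,-u)),\quad u\mapsto\gamma(u,0),\quad
w\mapsto\gamma(0,w),\quad (u,w)\mapsto\gamma(u,w).
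$$
At each vertex choose a basis of a complement to the incoming images in $K$. A
morphism $K\to C$ is an arbitrary assignment of values to these generators.
Consider the vectors of $U\oplus W$ at which the formulas above evaluate $\gamma$
for the generators. Those coming from the first three chains form a basis of a
subspace $U_1\oplus W_1$. This subspace is the incoming image at $v_+$, if that
vertex exists, so those coming from $Q_+$ are independent modulo $U_1\oplus W_1$.
Thus all these vectors are independent, and $\gamma$ can take arbitrary values on
them.
\end{proof}

Let $o=(V_k,V_l)$ be the only $B$-fixed point. It lies in the closure of every
$B$-orbit, so the $B$-translates of any neighborhood of $o$ cover the double
Grassmannian. To a layered Schubert variety we attach the data
\begin{equation}\label{data}
P=K(o),\qquad I=C(o),\qquad r=\dim K(o)-c.
\end{equation}

\begin{corollary}\label{irr}
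The vector $r$ is admissible, and $X=\psi^{-1}(D_r)$ near $o$. The image of $\psi$
meets every stratum of $D_r$. The set $X$ is the closure of a $B$-orbit.
\end{corollary}

\begin{proof}
The orbit of $z_0$ meets $\Omega$, so $r$ is the rank of a morphism. The image of
$\psi$ is a neighborhood of $0$, and the strata are stable under scaling. By
Proposition~\ref{rank}, $X$ is normal at $o$. Every component of $X$ is
$B$-stable and so contains $o$. Hence $X$ is irreducible, and one of its finitely
many orbits is dense.
\end{proof}

The next lemma will supply examples without small desingularizations.

\begin{lemma}\label{realize}
Let $Q=Q(n_1,n_2,n_3,n_4)$ and $x\in\NN^{Q_0}$. There exist $V$, numbers $d_v$ and
a point $z$ such that the multiplicities $a,b$ of $K(z),C(z)$ satisfy
$a^x=b^x\ge0$.
\end{lemma}

\begin{proof}
Order the vertices by listing $Q_\cap,Q_U,Q_W,Q_+$ in turn, and use only numbers
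$d_v$ that do not decrease in this order. Such configurations can be added, and
$K$ and $C$ are additive. So we start with $\dim V=1$.

To produce $P_v$, let $d$ jump from $0$ to $1$ at $v$. Take $(U,W)=(V,0)$ if
$v\in Q_U$, and $(V,V)$ otherwise. To produce $I_v$, let $d$ jump just after $v$.
Take $(U,W)=(V,0)$ if $v\in Q_W$, and $(0,0)$ otherwise. The dimension vectors
show that each of these configurations gives the required summand, together with
at most one extra summand. The extra summand is $P_{v_+}$ in $K$ or $I_{v_-}$ in
$C$, and there is none when we produce $P_{v_-}$ or $I_{v_+}$. Finally, $(V,V)$
with $d=0$ gives $P_{v_+}$ alone, and $(0,0)$ with $d=1$ gives $I_{v_-}$ alone.

We want $a_v=N_v+\langle x,e_v\rangle$ and $b_v=N_v+\langle e_v,x\rangle$ for some
large $N_v$. First produce all the required summands except $P_{v_+}$ and
$I_{v_-}$. The number of extra summands does not depend on $N_{v_+}$ and
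$N_{v_-}$. If these two numbers are large enough, we finish by adding the missing
copies of $P_{v_+}$ and $I_{v_-}$.
\end{proof}

\section{Stable factorizations}

In this section $Q$ is any acyclic quiver, $r$ is admissible, and
$$
\kappa=b^r-a^r .
$$
We write $\kappa(M)$ for $\kappa\cdot\dim M$.

\subsection{Construction}

Let $\cF$ be the class of representations such that $\kappa\ge0$ on all their
subrepresentations. Let $\cT$ be the class of those such that $\kappa<0$ on all
their nonzero quotients. Both classes are closed under extensions, $\cF$ is
closed under subrepresentations, $\cT$ is closed under quotients, and
$\Hom(\cT,\cF)=0$. Every $M$ has a unique subrepresentation in $\cT$ with quotient
in $\cF$, namely the smallest subrepresentation on which $\kappa$ is minimal. We
call it the \emph{torsion part} of $M$.

\defin A triple $P\xrightarrow{f}M\xrightarrow{g}I$ is \emph{stable} if
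$\ker g\in\cF$ and $\coker f\in\cT$.

\begin{prop}\label{nef}
The isomorphism classes of stable triples with $\dim M=r$ form a smooth variety
$Y_r$. The map $\pi\colon Y_r\to D_r$, $(M,f,g)\mapsto gf$, is a projective
desingularization. The canonical class of $Y_r$ is $\pi$-nef, that is, it has
nonnegative degree on every curve contracted by $\pi$.
\end{prop}

\begin{proof}
Let $\theta=N\kappa+(1,\dots,1)$ with $N>\sum r_v$. For $0\ne x\le r$, the number
$\theta\cdot x$ is nonzero, and it is positive if and only if $\kappa\cdot x\ge0$.
A subrepresentation of a triple, viewed on $\hat Q$, either vanishes at $\infty$
and lies in $\ker g$, or contains $\im f$. Hence, by King's theorem \cite{Ki}, our
stable triples are exactly the semistable points of $R_r$ for the character
$\prod\det_v^{\theta_v}$, and they are all stable. Their automorphisms are scalars
equal to $1$ at $\infty$, so $G_r$ acts freely on them. Thus $Y_r$ is smooth and
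projective over $R_r/\!/G_r=D_r$. It carries tautological bundles $\cM_v$, and
$L_\theta=\bigotimes(\det\cM_v)^{\theta_v}$ is $\pi$-ample.

Over a point of $D_r^\circ$ there is exactly one triple. It has $f$ surjective and
$g$ injective, so it is stable. Hence $\pi$ is birational.

The tangent bundle of $Y_r$ is the quotient of the bundle associated with $R_r$ by
$\bigoplus\mathrm{End}\,\cM_v$. In its determinant, $\det\cM_v$ has exponent
$$
a_v+\sum_{v'\to v}r_{v'}-b_v-\sum_{v\to v'}r_{v'}=a^r_v-b^r_v .
$$
So the canonical bundle is $L_\kappa$. Since $L_\theta$ is $\pi$-ample for all
large $N$, the bundle $L_\kappa$ is $\pi$-nef.
\end{proof}

\subsection{Fibers and their dimensions}

Keep $\kappa$ fixed. Let $F'_x(a)$ be the moduli space of morphisms
$f\colon\bigoplus P_v^{a_v}\to M$ with $\dim M=x$, $M\in\cF$ and $\coker f\in\cT$.
Let $F''_x(b)$ be the moduli space of morphisms
$g\colon M\to\bigoplus I_v^{b_v}$ with $\dim M=x$, $M\in\cT$ and $\ker g\in\cF$.
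These are spaces of stable triples with $I=0$ and $P=0$, respectively. As above,
they are smooth and projective. If nonempty, they have dimensions
$a\cdot x-q(x)$ and $b\cdot x-q(x)$.

\defin A pair $(x',x'')$ of vectors in $\NN^{Q_0}$ \emph{occurs} for $D_r$ if
$s=r-x'-x''$ is admissible and both $F'_{x'}(a^s)$ and $F''_{x''}(b^s)$ are
nonempty. Its \emph{excess} is
$$
\Delta(x',x'')=\kappa\cdot x'-\kappa\cdot x''-2\langle x'',x'\rangle+q(x'+x'').
$$

\begin{prop}\label{fibers}
Let $\varphi\in D_s^\circ\subset D_r$ and $x=r-s$.

(i) The fiber $\pi^{-1}(\varphi)$ is a disjoint union of constructible sets
$Z_{x',x''}$, indexed by the occurring pairs with $x'+x''=x$. The set
$Z_{x',x''}$ maps onto $F'_{x'}(a^s)\times F''_{x''}(b^s)$, and its fibers are
affine spaces of dimension $-\langle x'',x'\rangle$.

(ii) We have
$$
\codim_{D_r}D_s^\circ-2\dim Z_{x',x''}=\Delta(x',x'')\ge q(x).
$$
The last inequality is strict unless $x''=0$ and $\kappa\cdot x'=0$.
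\end{prop}

\begin{proof}
(i) We first reduce to the case $\varphi=0$. The closed orbit of $R_r$ over
$\varphi$ is that of the direct sum of $\im\varphi$ and the semisimple
representation of dimension $x$. Its stabilizer is $G_x$. Subtract the tangent
space of the orbit from the $G_x$-module $R_r$. Up to a trivial summand, what
remains is the space $R_x$ built from the multiplicities $a^s,b^s$. By Luna's
slice theorem \cite{Lu}, the fiber of $R_r$ over $\varphi$ is induced from the
null cone of this $R_x$. Taking semi-invariants, we identify $\pi^{-1}(\varphi)$
with the fiber over $0$ for the data $(a^s,b^s,x)$. These data have the same
$\kappa$.

So let $(M,f,g)$ be stable with $gf=0$. Define $\im f\subset M'\subset\ker g$ by
taking $M'/\im f$ to be the torsion part of $\ker g/\im f$, and put $M''=M/M'$.
Then $M'\in\cF$ because it lies in $\ker g$, and $M''\in\cT$ because it is a
quotient of $\coker f$. Hence $(M',f)$ and $(M'',g)$ are points of $F'_{x'}$ and
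$F''_{x''}$, where $x'=\dim M'$ and $x''=\dim M''$.

Conversely, take two such points and any extension $M$ of $M''$ by $M'$. The
resulting triple is stable, since $\cF$ and $\cT$ are closed under extensions, and
the construction above recovers $M'$ from it. The two points have no
automorphisms, so these triples are classified by $\Ext^1(M'',M')$. As
$\Hom(M'',M')=0$, this space has dimension $-\langle x'',x'\rangle$.

(ii) By Proposition~\ref{rank} and part (i),
\begin{align*}
\codim_{D_r} D_s^\circ&=(a^s+b^s)\cdot x-q(x),\\
\dim Z_{x',x''}&=a^s\cdot x'+b^s\cdot x''-q(x')-q(x'')-\langle x'',x'\rangle .
\end{align*}
So the left-hand side in (ii) equals
$$
(b^s-a^s)\cdot(x'-x'')+q(x')+q(x'')+\langle x'',x'\rangle-\langle x',x''\rangle .
$$
For every $y$ we have
$(b^s-a^s)\cdot y=\kappa\cdot y+\langle y,x\rangle-\langle x,y\rangle$. Hence
$$
(b^s-a^s)\cdot(x'-x'')=\kappa\cdot(x'-x'')+2\langle x',x''\rangle-2\langle x'',x'\rangle,
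$$
and substitution gives $\Delta(x',x'')$. Finally, $\kappa\cdot x'\ge0$ since
$M'\in\cF$, and $\kappa\cdot x''<0$ for $x''\ne0$ since $M''\in\cT$. Also
$\langle x'',x'\rangle\le0$ by (i).
\end{proof}

\begin{lemma}\label{pure}
Let $x\in\NN^{Q_0}$. The pair $(x,0)$ occurs if and only if $r-x$ is admissible
and $\cF$ contains a representation of dimension $x$.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. Membership in $\cF$ is an open condition, so a
general $M$ of dimension $x$ lies in $\cF$. For $s=r-x$, the vector $x$ is
admissible for the multiplicities $a^s,b^s$. By Proposition~\ref{rank}, $M$ is a
quotient of $\bigoplus P_v^{a^s_v}$, and this gives a point of $F'_x(a^s)$.
\end{proof}

\subsection{Betti numbers of the fibers}\label{betti}

Consider formal series $\sum c_xy^x$, $x\in\NN^{Q_0}$, with coefficients in
$\mathbb Q(t)$ and multiplication $y^xy^{x'}=t^{-\langle x',x\rangle}y^{x+x'}$. For
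such a series $S$, put $S[a]=\sum t^{a\cdot x}c_xy^x$. Let
$$
A=\sum_x\frac{t^{-q(x)}\,y^x}{\prod_v\prod_{j=1}^{x_v}(1-t^{-j})}.
$$
By induction on $x$, there is a unique factorization $A=A_-A_+$ with the following
properties. Both factors have constant term $1$, the other terms of $A_-$ have
$\kappa\cdot x<0$, and those of $A_+$ have $\kappa\cdot x\ge0$.

\begin{prop}\label{count}
For $\varphi\in D_s^\circ$, the fiber $\pi^{-1}(\varphi)$ has no odd rational
cohomology, and $\sum_it^i\dim H^{2i}(\pi^{-1}(\varphi))$ is the coefficient of
$y^{r-s}$ in
$$
A_+[a^s]\cdot A^{-1}\cdot A_-[b^s].
$$
The varieties $F'_x(a)$ and $F''_x(b)$ are nonempty exactly when $y^x$ appears in
$A_+[a]A_+^{-1}$ and in $A_-^{-1}A_-[b]$, respectively.
\end{prop}

\begin{proof}
Count objects over a field with $t$ elements and large characteristic, each with
weight $1/|\mathrm{Aut}|$. The series $A$ counts all representations. The
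extensions of $N$ by $M$ have total weight
$|\Ext^1(N,M)|/|\Hom(N,M)|=t^{-\langle\dim N,\dim M\rangle}$. So a product of
series counts extensions, with the subobject on the left. Since torsion parts exist
and are unique, $A_-$ counts $\cT$ and $A_+$ counts $\cF$.

Let $S'$ and $S''$ count the points of the varieties $F'_x(a)$ and $F''_x(b)$. The
series $A_+[a]$ counts morphisms $f\colon\bigoplus P_v^{a_v}\to M$ with
$M\in\cF$. Taking the preimage in $M$ of the torsion part of $\coker f$ gives
$A_+[a]=S'A_+$. Dually, $A_-[b]=A_-S''$. This proves the last assertion. By the
proof of Proposition~\ref{fibers}(i), the fibers over $0$ are counted by
$$
S'S''=A_+[a]\,A_+^{-1}A_-^{-1}\,A_-[b]=A_+[a]\,A^{-1}A_-[b].
$$
Each coefficient is a rational function with infinitely many integer values at
integers, so it is a polynomial. By Katz's theorem \cite{Ka}, it is the
Hodge--Deligne polynomial of the complex fiber.

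Rescaling $g$ defines an action of $\CC^*$ on $Y_r$ that contracts $D_r$ to $0$.
So the smooth variety $Y_r$ and the projective variety $\pi^{-1}(0)$ have the same
cohomology, which is therefore pure. Its Betti numbers can thus be read from the
Hodge--Deligne polynomial. An arbitrary fiber is a fiber over $0$ for the data
$(a^s,b^s,r-s)$, as we saw in Proposition~\ref{fibers}.
\end{proof}

\example Let $Q$ be $1\to2$, let $s=0$ and $r=(1,1)$, and suppose that
$\kappa_1<0\le\kappa_1+\kappa_2$. The only pairs with sum $r$ that can occur are
$(r,0)$ and $(e_2,e_1)$. The polynomial of the fiber is $[a_1+a_2]+t[a_2][b_1]$,
where $[m]=1+t+\dots+t^{m-1}$.

\section{Small desingularizations}

\subsection{Comparison with other desingularizations}

For a smooth variety $Y$ and a prime divisor $E$ on a birational model over $Y$,
let $\alpha_Y(E)$ be the log discrepancy. It is $1$ plus the multiplicity of $E$
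in the relative canonical divisor. It is at least the codimension of the center of
$E$ on $Y$, with equality if $E$ is obtained by blowing up that center. The first
assertion below is a standard property of minimal models.

\begin{lemma}\label{compare}
Let $\pi\colon Y\to X$ and $\pi'\colon Y'\to X$ be desingularizations, and let
$K_Y$ be $\pi$-nef. Then $\alpha_{Y'}(E)\le\alpha_Y(E)$ for all $E$, and
$$
\dim\pi^{-1}(p)\le\dim\pi'^{-1}(p)\qquad\text{for all }p\in X.
$$
In particular, $X$ has a small (semismall) desingularization if and only if $\pi$
is small (semismall).
\end{lemma}

\begin{proof}
Take a smooth $Z$ on which $E$ appears, with proper birational morphisms
$h\colon Z\to Y$ and $h'\colon Z\to Y'$ over $X$. Put
$$
D=K_{Z/Y}-K_{Z/Y'}=h'^*K_{Y'}-h^*K_Y .
$$
Then $-D$ is $h'$-nef and $h'_*D=h'_*K_{Z/Y}$ is effective. By the negativity lemma
\cite[Lemma~3.39]{KM}, these two conditions imply that $D$ is effective. This is
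the first inequality.

Now let $E$ be obtained by blowing up a component $F$ of $\pi^{-1}(p)$. Its center
on $Y'$ lies in $\pi'^{-1}(p)$ and has codimension at most
$\alpha_{Y'}(E)\le\alpha_Y(E)=\codim F$.
\end{proof}

\subsection{The case of rank varieties}

\begin{theorem}\label{rankthm}
Let $Q$ be an acyclic quiver.

(i) A rank variety $D_r$ has a small desingularization if and only if
$\Delta(x',x'')>0$ for every occurring pair other than $(0,0)$. It has a
semismall one if and only if $\Delta(x',x'')\ge0$ for all these pairs. In either
case $Y_r$ is such a desingularization.

(ii) All rank varieties of $Q$ have small desingularizations if and only if the
components of $Q$ are Dynkin. They all have semismall ones if and only if the
components are Dynkin or Euclidean.

(iii) Let $Q$ be Euclidean, with minimal imaginary root $\delta$. Then $D_r$ fails
to have a small desingularization exactly when $r-\delta$ is admissible,
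$\kappa\cdot\delta=0$, and $\cF$ contains a representation of dimension $\delta$.

(iv) If $\kappa\ge0$, then $D_r$ has a small desingularization if and only if
$\kappa\cdot x+q(x)>0$ for all nonzero $x\in\NN^{Q_0}$ such that $r-x$ is
admissible.
\end{theorem}

\begin{proof}
Part (i) follows from Propositions \ref{nef} and \ref{fibers} and
Lemma~\ref{compare}. If $\kappa\ge0$, then $\cT=0$ and $\cF$ contains all
representations, so (iv) follows from Lemma~\ref{pure}.

In (ii), sufficiency is the inequality $\Delta(x',x'')\ge q(x'+x'')$. Conversely,
suppose that $q$ is not positive definite (not positive semidefinite). Replacing
coordinates by their absolute values does not increase $q$. So there is a nonzero
$x\in\NN^{Q_0}$ with $q(x)\le0$ (with $q(x)<0$). Choose $a,b\ge0$ such that
$a^x=b^x\ge0$, and let $r=x$. Then $\kappa=0$, and the pair $(x,0)$ occurs with
excess $q(x)$.

In (iii), the three conditions give an occurring pair $(\delta,0)$ of excess $0$.
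Conversely, let a nonzero occurring pair have excess $0$. By
Proposition~\ref{fibers}(ii), it is $(m\delta,0)$ with $m\ge1$, and
$\kappa\cdot\delta=0$. Admissibility is given by linear inequalities and holds for
$r$ and $r-m\delta$, so it holds for $r-\delta$. A general representation of
dimension $m\delta$ lies in $\cF$ and is a direct sum of representations of
dimension $\delta$ \cite{Kac}. These summands lie in $\cF$ too.
\end{proof}

For wild quivers, even the condition in (iv) is hard to test.

\begin{corollary}
Given $Q,a,b,r$, with all numbers written in unary, it is coNP-hard to decide
whether $D_r$ has a small desingularization.
\end{corollary}

\begin{proof}
Take a graph on the vertices $1,\dots,m$, where $m\ge2$, and an integer
$0\le c\le m$. The vertices of $Q$ are the vertices $j$ and the edges $e$ of the
graph. Draw an arrow $j\to j'$ whenever $j<j'$, and an arrow $j\to e$ whenever $j$
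is an end of $e$. Let $r=(1,\dots,1)$. Define $a,b$ by
$$
a^r_j=m^2,\quad b^r_j=m^2+c,\qquad a^r_e=1,\quad b^r_e=m^2+1 .
$$
They are nonnegative, and $\kappa_j=c$, $\kappa_e=m^2$. For $0\le x\le r$, the
vector $r-x$ is admissible if and only if $x_e\ge x_j+x_{j'}-1$ for each edge
$e=jj'$. With $p=\sum_jx_j$ we have
$$
\kappa\cdot x+q(x)=(c+1)p-\binom p2+\sum_{e=jj'}x_e(m^2+1-x_j-x_{j'}).
$$
This is positive if some $x_e=1$. Otherwise $x\ne0$ describes an independent set of
size $p$, and the expression is nonpositive exactly when $p\ge2c+3$. So $D_r$ has
a small desingularization if and only if the graph has no independent set of size
$2c+3$. Deciding whether such a set exists is NP-complete.
\end{proof}

\subsection{The case of Schubert varieties}

Let $X$ be a layered Schubert variety, with the data \eqref{data} and the vector
$\kappa=b^r-a^r$. Pull $Y_r$ back along the smooth morphism
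$\psi\colon X\cap\Omega\to D_r$. We obtain a projective desingularization $Y_0$ of
a neighborhood of $o$ in $X$, with relatively nef canonical class. It has to be
extended over all of $X$.

\begin{lemma}\label{glue}
There is a projective desingularization $\pi\colon Y\to X$ whose restriction over
$\beta(X\cap\Omega)$ is the translate of $Y_0$ by $\beta$, for every $\beta\in B$.
\end{lemma}

\begin{proof}
Let $\nu\colon Z\to X$ be a $B$-equivariant projective desingularization, for
example the one from \cite{Sm}. Let $Z_0$ be its part over $\Omega$. By
Lemma~\ref{compare}, every prime divisor of $Y_0$ has log discrepancy $1$ on
$Z_0$, so it is a divisor on $Z_0$.

Choose a relatively ample divisor $H$ on $Y_0$. Pull it back to a common
desingularization of $Y_0$ and $Z_0$, push it down to $Z_0$, and let $H_Z$ be the
closure of the result in $Z$. Over an open subset of $X\cap\Omega$, a section of
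$\cO(mH)$ gives a section of $\cO(mH_Z)$. The converse also holds, because every
prime divisor of $Y_0$ appears on $Z_0$ with the same coefficient. Hence the sheaf
of algebras $\bigoplus_{m\ge0}\nu_*\cO(mH_Z)$ is finitely generated over
$X\cap\Omega$, and its Proj there is $Y_0$.

The connected linear group $B$ acts trivially on the Picard group of $Z$. So this
sheaf of algebras is isomorphic to each of its translates. The translates of
$X\cap\Omega$ cover $X$, and we let $Y$ be the Proj over $X$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $X$ be a layered Schubert variety, and let $D_r$ be the rank variety given by
\eqref{data}.

(i) Over every point of $X$, the fiber of $\pi\colon Y\to X$ has the least
dimension among the fibers of all desingularizations. The variety $X$ has a small
(semismall) desingularization if and only if $D_r$ has one, and then $\pi$ is small
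(semismall). So the criteria of Theorem~\ref{rankthm} apply to $X$.

(ii) All layered Schubert varieties of type $(n_1,n_2,n_3,n_4)$ have small
desingularizations if and only if the components of $Q(n_1,n_2,n_3,n_4)$ are
Dynkin. They all have semismall ones if and only if the components are Dynkin or
Euclidean.

(iii) Suppose that $X$ has a small desingularization. Let $z\in X$, and let $a(z)$
and $b(z)$ be the multiplicities of $K(z)$ and $C(z)$. Then the local intersection
cohomology $IH^*_z(X)$ vanishes in odd degrees, and $\sum_it^i\dim IH^{2i}_z(X)$ is
the coefficient of $y^{\dim K(z)-c}$ in
$$
A_+[a(z)]\cdot A^{-1}\cdot A_-[b(z)].
$$
\end{theorem}

\begin{proof}
Relative nefness is checked on fibers, so $K_Y$ is $\pi$-nef and
Lemma~\ref{compare} applies. The morphism $\psi$ is smooth and meets every stratum
of $D_r$. Hence $Y_0$, and with it $Y$, is small or semismall exactly when $Y_r$
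is. This proves (i) and the sufficiency in (ii).

For the necessity, take a nonzero $x\in\NN^{Q_0}$ with $q(x)\le0$ (with $q(x)<0$),
and let $z$ be given by Lemma~\ref{realize}. Apply Proposition~\ref{local} at $z$.
Since $x$ is admissible, some point $z_0$ near $z$ has $\rk\psi(z_0)=x$. Near $z$,
the layered Schubert variety defined by $z_0$ is the inverse image of $D_x$. For
$D_x$ we have $\kappa=0$, and the pair $(x,0)$ occurs with excess $q(x)$. So the
pullback of $Y_x$ has relatively nef canonical class and is not small (not
semismall). By Lemma~\ref{compare}, no other desingularization is.

In (iii), $IH^*_z(X)$ is the cohomology of $\pi^{-1}(z)$. Move $z$ into $\Omega$ by
an element of $B$. The kernel and cokernel of $\psi(z)$ have the same dimension
vectors as $K(z)$ and $C(z)$, and hence the same multiplicities. Now apply
Proposition~\ref{count}.
\end{proof}

\remark For type $(0,n_2,0,0)$, part (ii) gives Zelevinsky's theorem, applied to
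the product of a Grassmannian Schubert variety with a Grassmannian. The types
$(0,1,1,m)$ give $D_{m+2}$, and the types $(0,1,2,m)$ with $m=3,4,5$ give $E_6$,
$E_7$, $E_8$. If one adds a sixth condition on $U+W$, a small desingularization
may no longer exist. With a seventh, there may be no semismall one.

\medskip
We end with the wild example announced in the introduction.

\begin{corollary}
Let $\rho$ and $\sigma$ be positive integers, $\dim V=3\sigma+9\rho$, and
$k=l=\sigma+5\rho$. The Schubert variety defined by
$$
\dim(U\cap W\cap V_{2\rho})\ge\rho,\qquad \dim(U\cap W\cap V_k)\ge3\rho,\qquad
\dim(U+W+V_k)\le2\sigma+7\rho
$$
has a small desingularization if and only if $\rho<(1+\sqrt2)\,\sigma$.
\end{corollary}

\begin{proof}
The quiver is $1\to2\rightrightarrows3$, and $d=(2\rho,k,k)$. Put
$\tau=\sigma+2\rho$. Then $\dim K(o)=(2\rho,k,2k)$ and
$\dim C(o)=(4\tau,4\tau,2\tau)$, so
$$
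a=(2\rho,\sigma+3\rho,0),\qquad b=(0,0,2\tau),\qquad r=(\rho,\tau,\tau).
$$
We get $a^r=(\rho,2\rho,\tau)$ and $b^r=(\sigma+\rho,\tau,\tau)$. Thus $r$ is
admissible, the three bounds are attained at a point near $o$, and the variety is
layered. Also $\kappa=(\sigma,\sigma,0)\ge0$. By Theorem~\ref{rankthm}(iv), we must
examine
$$
\Delta(x)=\sigma(x_1+x_2)+x_1^2-x_1x_2+(x_2-x_3)^2 .
$$
The vector $x=r$ is allowed, and $\Delta(r)=\sigma^2+2\sigma\rho-\rho^2$. This is
positive exactly when $\rho<(1+\sqrt2)\sigma$, so the condition is necessary.

Suppose that $\Delta(r)>0$, and let $0\ne x\le r$. If $x_2\le\sigma$, then
$$
\Delta(x)=x_1(x_1+\sigma-x_2)+\sigma x_2+(x_2-x_3)^2>0 .
$$
If $\sigma\le x_2\le\tau$, then $\Delta(x)\ge\sigma x_2-(x_2-\sigma)^2/4$. This
bound is concave in $x_2$. It equals $\sigma^2$ at $x_2=\sigma$ and $\Delta(r)$ at
$x_2=\tau$, so it is positive on the whole interval.
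\end{proof}

\noindent{\bf Keywords:} double Grassmannian, small desingularization, quiver,
intersection cohomology

\end{document}
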